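# Flat polynuclear growth and the Airy₁ process by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin, Ferrari and Sasamoto expressed the joint law of flat polynuclear growth along a space-like path as a Fredholm determinant, and deduced convergence to the Airy₁ process. We give a short self-contained proof. In geometric last passage percolation, the joint distribution function is determined by four evident rules, the main one being lack of memory. Row and column operations show that the determinant obeys the same rules. A Poisson limit and one estimate on a circle finish the proof.

## 1. Introduction

### The theorem

In flat polynuclear growth (PNG) the height starts from $h(\cdot,0)=0$. Nucleations form a Poisson process of intensity $2$ on $\mathbb R\times(0,\infty)$. Each starts a new layer on top of the surface, and layers spread in both directions at unit speed.

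Use the light-cone coordinates
$$u=t+x,\qquad v=t-x.$$
The nucleations then have intensity $1$ on $\{u+v>0\}$. A nucleation on top of height $k$ makes the height at least $k+1$ in its forward light cone, and the surface grows in no other way. Hence $h(x,t)$ is the length of the longest chain of nucleations below $(u,v)$ in the coordinatewise order. This is the standard description of the model [PS].

Call a sequence of points *space-like* if
$$u_1\le\dots\le u_m,\qquad v_1\ge\dots\ge v_m. \tag{1}$$
Equivalently, $|t_{i+1}-t_i|\le x_{i+1}-x_i$. Write
$$\langle g\rangle=\frac1{2\pi\mathrm i}\oint_{|z|=1}g(z)\frac{dz}z,\qquad B_n(a,b)=\langle z^ne^{az+b/z}\rangle .$$
These are Bessel functions: for $a,b>0$,
$$B_n(a,b)=(b/a)^{n/2}I_n(2\sqrt{ab}),\qquad B_n(-a,b)=(b/a)^{n/2}J_n(2\sqrt{ab}).$$

**Theorem 1 (exact formula).** Let $(x_i,t_i)$, $1\le i\le m$, be space-like with $t_i>0$, and let $H_i\in\mathbb Z$. Then
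$$\mathbb P\big(h(x_i,t_i)\le H_i\text{ for all }i\big)=\det(I-K^{\rm PNG})$$
on the index set $\{(i,r):r\in\mathbb Z,\ r>H_i\}$, where
$$K^{\rm PNG}(i,r;j,s)=\mathbf 1_{v_i+u_j>0}\,B_{r+s}(-u_i-v_j,\ v_i+u_j)-\mathbf 1_{i<j}\,B_{r-s}(u_j-u_i,\ v_i-v_j). \tag{2}$$

The Airy₁ process $\mathcal A_1$ [Sa, BFPS] is defined as follows. For $\tau_1<\dots<\tau_m$, the probability that $\mathcal A_1(\tau_i)\le\zeta_i$ for all $i$ is $\det(I-K^{\rm Ai})$ on $\{(i,\xi):\xi\in\mathbb R,\ \xi>\zeta_i\}$. Here, with $\tau=\tau_j-\tau_i$,
$$K^{\rm Ai}(i,\xi;j,\eta)=\operatorname{Ai}(\xi+\eta+\tau^2)\,e^{\tau(\xi+\eta)+2\tau^3/3}-\mathbf 1_{i<j}\frac{e^{-(\xi-\eta)^2/(4\tau)}}{\sqrt{4\pi\tau}}. \tag{3}$$

**Theorem 2 (Airy₁ limit).** Let $(x_i,t_i)$ be space-like points depending on $T\to\infty$. Suppose that $t_i/T\to\gamma_0>0$ and $x_i/T^{2/3}\to y_i$, where $y_1<\dots<y_m$. Put $S=(2\gamma_0)^{1/3}$. Then
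$$\Big(\frac{h(x_i,t_i)-2t_i}{T^{1/3}}\Big)_{i\le m}\ \Longrightarrow\ \big(S\,\mathcal A_1(y_i/S^2)\big)_{i\le m}.$$

These are the main results of Borodin, Ferrari and Sasamoto [BFS, Proposition 4, Theorems 5 and 6]. They take a smooth path $\gamma>0$ with $|\gamma'|\le1$, and the points
$$x=yT^{2/3},\qquad t=\gamma(0)T+\gamma'(0)yT^{2/3}+\tfrac12\gamma''(0)y^2T^{1/3}.$$
Such points are space-like for large $T$. This is clear if $|\gamma'(0)|<1$, and if $|\gamma'(0)|=1$ then $\gamma''(0)=0$. So Theorem 2 covers all these paths. Our statements correct two details of the July 2007 text of [BFS], an indicator and an inverted constant; see Appendix B.

### Previous proofs

The proof in [BFS] starts from a determinant for the transition probabilities of TASEP with parallel update. It lifts this to a signed measure on triangular arrays and applies the determinantal theory of [BF]. It then solves a biorthogonalization problem, passes to infinitely many particles and to PNG, and uses steepest descent. The biorthogonalization was later solved for general initial data [MQR1, MR]. Formulas of this type have also been derived from the RSK correspondence and nonintersecting paths [BLSZ]. The limit can be approached through the directed landscape as well [DV], but that is a much larger theory.

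The most direct earlier proof of a PNG formula that I know is due to Matetski, Quastel and Remenik [MQR2]. It treats a fixed time and general initial data, and checks that a determinant solves the backward Kolmogorov equation. That equation varies the initial profile. The proof therefore needs random-walk hitting kernels for all profiles, trace-norm estimates and a weak form of the equation.

The method of [MQR2] comes from Nica, Quastel and Remenik [NQR], who treated continuous-time TASEP and noted that their short proof does not work in discrete time. Chen and Zhang [CZ] recently gave a half-space version. Rodriguez [Ro] uses shift relations of such kernels to derive nonlinear equations, taking the determinant formulas as input.

### What is new

The new part is the proof in Section 3. As in [NQR, MQR2], we verify a formula rather than derive it. But we **vary the observation points and keep the initial profile flat**. Only the explicit flat kernel ever appears, and the verification is a finite induction whose steps are row and column operations. Space-like paths cost nothing extra, since they are the class on which the induction runs.

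The proof needs no transition probabilities, point processes, biorthogonalization, RSK, hitting kernels or Markov generators. Beyond basic analysis, we quote only one fact: the Fredholm determinant of trace class operators on $\ell^2$ is given by the usual series and is multiplicative [Si, Chapter 3].

The other ingredients are standard, and we prove what we use. The geometric model, its Poisson limit, its link with TASEP and the functions $f_{p,r}$ below are familiar from Johansson's work [J1, J2]. The conjugation in Section 2 is a device used in [BFP]. The form of the kernel is suggested by [BFS].

Sections 2–5 are the complete proof of Theorems 1 and 2. Appendix A, which they do not use, recovers the two companion theorems of [BFS] on parallel TASEP.

## 2. Conventions on determinants

Our kernels are indexed by pairs $(i,r)$. The *block* $i$ lies in $\{1,\dots,m\}$, and the *height* $r$ lies in a half-line of $\mathbb Z$ or $\mathbb R$ that is bounded below. With counting or Lebesgue measure,
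$$\det(I-K)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[K(\iota_k;\iota_l)]_{k,l=1}^n\,d\iota_1\cdots d\iota_n .$$
Call $K$ *tame* if, for some $C,c>0$,
$$|K(i,r;j,s)|\le C\big(e^{-c(r+s)}+\mathbf 1_{i<j}\,e^{-c|r-s|}\big). \tag{4}$$

Shift the heights so that $r,s\ge0$, put $\delta=c/(2m+1)$, and multiply $K$ by $e^{2\delta(ir-js)}$. This conjugation changes no principal minor. Since
$$2(ir-js)=(i+j)(r-s)-(j-i)(r+s),$$
the new entries are bounded by $2Ce^{-\delta(r+s)}$. By Hadamard's inequality, an $n\times n$ principal minor is bounded by $n^{n/2}(2C)^ne^{-2\delta(r_1+\dots+r_n)}$. This has two consequences.

**Limits.** The series converges absolutely. If kernels satisfy (4) with common constants and converge pointwise, their determinants converge, by dominated convergence.

**Row operations.** In the discrete case, $\det(I-K)$ is the limit of its finite sections. Indices whose rows (or columns) in $I-K$ are those of the identity may be deleted. The conjugated kernel has summable entries, so it is trace class and determinants multiply. We may therefore add to one set of rows combinations of a disjoint set of rows, provided the coefficient matrix $X$ is tame. Indeed, all nonempty principal minors of such an $X$ vanish, so $\det(I+X)=1$. The same holds for columns.

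## 3. The geometric model

Fix $0<\alpha<1$ and put $q=\alpha^2$. For $p=(u,v)\in\mathbb Z^2$ write
$$|p|=u+v,\qquad p^-=(u-1,v),\qquad p^+=(u,v-1).$$
Note that $|p|$ may be negative. Let $\omega(p)$ be independent, with $\mathbb P(\omega(p)=k)=(1-q)q^k$ for $k\ge0$. Define the last passage times by
$$G(p)=0\ \text{ if }|p|\le0,\qquad G(p)=\max\{G(p^-),G(p^+)\}+\omega(p)\ \text{ if }|p|>0 .$$

A *list* is a sequence of constraints $L=((p_1,H_1),\dots,(p_m,H_m))$. We require that the points $p_i=(u_i,v_i)$ satisfy (1), and that the $H_i$ are integers with $H_i+|p_i|\ge0$. Put
$$P(L)=\mathbb P\big(G(p_i)\le H_i\text{ for all }i\big).$$

To define the kernel, let
$$f_{p,r}(z)=z^r\,\frac{(1-\alpha z)^u}{(1-\alpha/z)^v},$$
$$\phi(i,r;j,s)=\Big\langle\frac{f_{p_i,r}(z)}{f_{p_j,s}(z)}\Big\rangle,\qquad \psi(i,r;j,s)=\operatorname*{Res}_{z=\alpha}\ \frac{f_{p_i,r}(z)}{z\,f_{p_j,s}(1/z)} .$$
We have
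$$\frac{f_{p_i,r}(z)}{f_{p_j,s}(1/z)}=z^{r+s}\,\frac{(1-\alpha z)^{u_i+v_j}}{(1-\alpha/z)^{v_i+u_j}} .$$
Looking at the poles at $\alpha$ and at $0$ gives
$$\psi=0\ \text{ if }v_i+u_j\le0,\qquad \psi=\Big\langle\frac{f_{p_i,r}(z)}{f_{p_j,s}(1/z)}\Big\rangle\ \text{ if }r+s+v_i+u_j>0. \tag{5}$$

Since $\phi(i,r;i,s)=\mathbf 1_{r=s}$, we may write
$$K=\psi-\mathbf 1_{i<j}\,\phi,\qquad M=I-K=\mathbf 1_{i\le j}\,\phi-\psi . \tag{6}$$
These entries are defined for all integer heights. Let $D(L)$ be the determinant of $M$ on $\{(i,r):r>H_i\}$. The kernel is tame: $\phi$ is a Fourier coefficient of a function analytic near the unit circle, and $\psi$ is $\alpha^{r+s}$ times a polynomial in $r+s$.

**Theorem 3.** $P(L)=D(L)$ for every list $L$.

**Lemma 4.** Both $Q=P$ and $Q=D$ obey the following rules.

1. If $|p_1|\le0$, deleting the first constraint does not change $Q$.
2. If $H_1<0$, then $Q=0$.
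3. If $j=i\pm1$, $p_i\le p_j$ coordinatewise and $H_i\ge H_j$, deleting the $i$th constraint does not change $Q$.
4. If $|p|>0$, $H\ge0$ and all three sequences below are lists, then
$$Q(\dots,(p,H),\dots)=q\,Q(\dots,(p,H-1),\dots)+(1-q)\,Q(\dots,(p^-,H),(p^+,H),\dots).$$

*Proof for $P$.* In Rule 1, $G(p_1)=0\le H_1$. Rules 2 and 3 hold because $G$ is nonnegative and nondecreasing.

In Rule 4, condition (1) for the last list shows that no other point is $\ge p$. So no other constraint involves $\omega(p)$. With probability $1-q$ we have $\omega(p)=0$, which gives the last term. Conditionally on $\omega(p)\ge1$, the variable $\omega(p)-1$ has the original law of $\omega(p)$. This gives the other term. ∎

*Proof for $D$.* The entries $\phi$ and $\psi$ are linear in $f_{p_i,r}$ and in $1/f_{p_j,s}$. So linear relations among these functions give relations among rows and columns. We use the expansion
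$$(1-\alpha z)^{-d}=\sum_{k\ge0}\beta_kz^k\qquad(|z|<1/\alpha)$$
for various $d\ge0$. Here $\beta_0=1$ and $\beta_k$ decays exponentially, so the operations below have tame coefficients.

**Rule 1.** For every $i$ we have $v_i+u_1\le|p_1|\le0$. By (5), the columns of $K$ in block $1$ vanish. So that block may be deleted.

**Rule 2.** Take $d=|p_1|$. The function
$$g(z)=\sum_{r\ge0}\beta_rf_{p_1,r}(z)=\big[(1-\alpha z)(1-\alpha/z)\big]^{-v_1}$$
satisfies $g(z)=g(1/z)$. All rows $(1,r)$ with $r\ge0$ are present, because $H_1<0$. For these rows and any column $(j,s)$,
$$r+s+v_1+u_j>H_j+|p_j|\ge0 .$$
So (5) and the substitution $z\mapsto1/z$ give
$$\sum_{r\ge0}\beta_rM(1,r;j,s)=\Big\langle\frac{g(z)}{f_{p_j,s}(z)}\Big\rangle-\Big\langle\frac{g(z)}{f_{p_j,s}(1/z)}\Big\rangle=0 .$$
A row operation thus turns row $(1,0)$ into zero, and $D=0$.

**Rule 3.** Suppose $j=i+1$. Then $v_i=v_j$, and with $d=u_j-u_i$,
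$$f_{p_i,r}=\sum_{k\ge0}\beta_kf_{p_j,r+k}.$$
From each row $(i,r)$ subtract $\sum_k\beta_k\cdot\text{row}\,(j,r+k)$. These rows are present because $H_i\ge H_j$. By (6), everything cancels except the $\phi$ term in the columns of block $i$. What remains is row $(i,r)$ of the identity, so block $i$ may be deleted.

If $j=i-1$, then $u_i=u_j$. With $d=v_j-v_i$ we have $1/f_{p_i,s}=\sum_k\beta_k/f_{p_j,s+k}$ for $|z|>\alpha$. The same argument applies to columns.

**Rule 4.** For $n\ge H-1$, let $M_n$ be the matrix and $d_n$ the determinant of the list
$$\dots,\ (p^-,H),\ (p,n),\ (p^+,H),\ \dots$$
Name these three blocks $-$, $0$, $+$. By Rule 3, the first two determinants in Rule 4 are $d_H$ and $d_{H-1}$. The third is $d_\infty=\lim_n d_n$. It suffices to prove
$$d_{n+1}-d_n=q\,(d_n-d_{n-1})\qquad(n\ge H). \tag{7}$$
Indeed, summing (7) gives $d_\infty-d_H=q(d_\infty-d_{H-1})$, which is Rule 4.

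Directly from the definition of $f$,
$$f_{p^+,n+1}=f_{p,n+1}-\alpha f_{p,n},\qquad \frac1{f_{p^-,n+1}}=\frac1{f_{p,n+1}}-\frac\alpha{f_{p,n}} .$$
The three blocks are consecutive, so (6) turns these identities into
$$\begin{aligned}M(+,n+1;\,\cdot\,)&=\alpha K(0,n;\,\cdot\,)-K(0,n+1;\,\cdot\,),\\ M(\,\cdot\,;-,n+1)&=\alpha K(\,\cdot\,;0,n)-K(\,\cdot\,;0,n+1).\end{aligned} \tag{8}$$

We prove (7) for each finite section with heights at most $N$, where $N>n$, and then let $N\to\infty$. Consider the bordered determinants
$$\Gamma(n,k)=\det\begin{pmatrix}M_n&-K(\,\cdot\,;0,k)\\ -K(0,k;\,\cdot\,)&-K(0,k;0,k)\end{pmatrix}.$$

* Adding $1$ to the corner entry of $\Gamma(n,n)$ gives the matrix $M_{n-1}$. Hence $\Gamma(n,n)=d_{n-1}-d_n$.
* In $\Gamma(n,n)$, multiply the last row by $\alpha$ and add row $(+,n+1)$ to it. Then multiply the last column by $\alpha$ and add column $(-,n+1)$ to it. This row and column are present because $n\ge H$. By (8), we get $\alpha^2\,\Gamma(n,n)=\Gamma(n,n+1)$.
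* In $\Gamma(n,n+1)$, subtract the last row from row $(0,n+1)$. This leaves a row of the identity, and deleting its index gives $\Gamma(n,n+1)=\Gamma(n+1,n+1)$.

Since $\alpha^2=q$, these three equalities give (7). ∎

*Proof of Theorem 3.* Induct on the nonnegative integer $\sum_i3^{H_i+|p_i|}$. For the empty list both sides equal $1$. If one of Rules 1–3 applies, we are done.

Otherwise $|p_1|>0$ and $H_1\ge0$. Let $i$ be the last index with $v_i=v_1$, so that $p_1\le\dots\le p_i$. Since Rule 3 does not apply, these points are distinct and $H_1<\dots<H_i$. Thus $|p_i|>0$ and $H_i\ge0$. Moreover, all earlier points have $u<u_i$, and all later points have $v<v_i$.

So Rule 4 applies to $(p_i,H_i)$. It replaces one term $3^k$ of the sum, with $k\ge1$, by $3^{k-1}$ or by $2\cdot3^{k-1}$. The induction hypothesis finishes the proof. ∎

## 4. Proof of Theorem 1

Apply Theorem 3 to $p_i=(\lfloor u_i/\alpha\rfloor,\lfloor v_i/\alpha\rfloor)$ and let $\alpha\to0$. Since $u_i+v_i=2t_i>0$, the constraints $(p_i,H_i)$ form a list $L$ for small $\alpha$.

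*The probabilities converge.* Extend the Poisson process to the whole $(u,v)$-plane. Let $N(k,l)$ count its points in the cell $(\alpha(k-1),\alpha k]\times(\alpha(l-1),\alpha l]$. Only the $O(1/q)$ cells in a fixed large square matter. The laws of $N(k,l)$ and $\omega(k,l)$ differ by $O(q^2)$ in total variation. So replacing $\omega$ by $N$ changes $P(L)$ by $O(q)$.

Almost surely, for small $\alpha$, no two Poisson points in the square share a row or column of cells, and none is within $2\alpha$ of the lines $u+v=0$, $u=u_i$, $v=v_i$. The last passage time to $p_i$ with weights $N$ then equals $h(x_i,t_i)$. Hence $P(L)$ tends to the probability in Theorem 1.

*The determinants converge.* Uniformly on $e^{-1}\le|z|\le e$,
$$f_{p_i,0}(z)\to e^{-u_iz+v_i/z}.$$
If $v_i+u_j\le0$, the same holds after rounding down, so $\psi=0$ in block $(i,j)$. If $v_i+u_j>0$, then for small $\alpha$ the second part of (5) applies to all $r>H_i$ and $s>H_j$. Hence $K\to K^{\rm PNG}$ entrywise. Moving the contours to $|z|=e^{\pm1}$ gives (4) with $c=1$ and $C$ independent of $\alpha$. By Section 2, $D(L)\to\det(I-K^{\rm PNG})$. ∎

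## 5. Proof of Theorem 2

One estimate handles both terms of (2), including their tails.

**Lemma 5.** Let $a,b\in\mathbb R$ depend on $\varepsilon\downarrow0$, with
$$\tfrac12\varepsilon^2(a+b)\to\tau,\qquad \tfrac12\varepsilon^3(b-a)\to\sigma .$$
Fix $\lambda\in\mathbb R$ with $\tau+\sigma\lambda>0$, and put $\xi_n=\varepsilon(n+a-b)$. Then, for small $\varepsilon$ and all $n\in\mathbb Z$,
$$|\varepsilon^{-1}e^{-a-b}B_n(a,b)|\le Ce^{-\lambda\xi_n},$$
with $C$ independent of $\varepsilon$ and $n$. If $n$ varies so that $\xi_n\to\xi$, then
$$\varepsilon^{-1}e^{-a-b}B_n(a,b)\to E_{\sigma,\tau}(\xi):=\frac1{2\pi\mathrm i}\int_{\lambda+\mathrm i\mathbb R}e^{\sigma w^3/3+\tau w^2-\xi w}\,dw .$$

*Proof.* Integrate over the circle $z=e^{-\varepsilon w}$, where $w=\lambda+\mathrm i\theta$. This gives
$$\varepsilon^{-1}e^{-a-b}B_n(a,b)=\frac1{2\pi}\int_{-\pi/\varepsilon}^{\pi/\varepsilon}e^{\Phi(w)-\xi_nw}\,d\theta,$$
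where
$$\Phi(w)=(a+b)(\cosh\varepsilon w-1)+(b-a)(\sinh\varepsilon w-\varepsilon w).$$
Pointwise, $\Phi(w)\to\tau w^2+\sigma w^3/3$. We also have the exact identity
$$\operatorname{Re}\Phi(w)=\Phi(\lambda)-(1-\cos\varepsilon\theta)\big[(a+b)\cosh\varepsilon\lambda+(b-a)\sinh\varepsilon\lambda\big].$$
The bracket is asymptotic to $2(\tau+\sigma\lambda)\varepsilon^{-2}$, and $1-\cos\varepsilon\theta\ge2\varepsilon^2\theta^2/\pi^2$ on the range of integration. So the integrand is bounded by $Ce^{-\lambda\xi_n}e^{-c\theta^2}$ with $c>0$. This gives the bound, and dominated convergence gives the limit. ∎

The Gaussian integral gives
$$E_{0,\tau}(\xi)=(4\pi\tau)^{-1/2}e^{-\xi^2/(4\tau)}.$$
The shift $w\mapsto w-\tau$ and the standard integral $E_{1,0}=\operatorname{Ai}$ give
$$E_{1,\tau}(\xi)=\operatorname{Ai}(\xi+\tau^2)\,e^{\tau\xi+2\tau^3/3}.$$

*Proof of Theorem 2.* Put $\varepsilon=1/(ST^{1/3})$ and $\tau_i=y_i/S^2$. Then $2\varepsilon^3t_i\to1$ and $\varepsilon^2x_i\to\tau_i$. Take any integers $H_i$ with $\varepsilon(H_i-2t_i)\to\zeta_i$. For $\xi>\zeta_i$ let
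$$r_i(\xi)=H_i+\lceil(\xi-\zeta_i)/\varepsilon\rceil .$$
Each integer above $H_i$ is taken on an interval of length $\varepsilon$, and $\varepsilon(r_i(\xi)-2t_i)\to\xi$ uniformly. So the determinant in Theorem 1 equals that of the kernel
$$K_\varepsilon(i,\xi;j,\eta)=\varepsilon^{-1}e^{-2(x_j-x_i)}K^{\rm PNG}\big(i,r_i(\xi);j,r_j(\eta)\big)$$
on $\{(i,\xi):\xi>\zeta_i\}$. The exponential factor is only a conjugation.

For large $T$, all $v_i+u_j$ are positive. Both terms of (2) have $a+b=2(x_j-x_i)$. Lemma 5 therefore applies to both, with $\tau=\tau_j-\tau_i$ and the following data.

| Term of (2) | $b-a$ | $\sigma$ | Uniform limit of $\xi_n$ | $\lambda$ |
|---|---|---|---|---|
| first | $2(t_i+t_j)$ | $1$ | $\xi+\eta$ | $1+\tau_m-\tau_1$ |
| second ($i<j$) | $2(t_i-t_j)$ | $0$ | $\xi-\eta$ | $1$ and $-1$ |

The limits in the lemma show that $K_\varepsilon\to K^{\rm Ai}$ pointwise. Its bounds give (4) with $c=1$, uniformly in $\varepsilon$. By Section 2,
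$$\mathbb P\big(h(x_i,t_i)\le H_i\text{ for all }i\big)\to\mathbb P\big(\mathcal A_1(\tau_i)\le\zeta_i\text{ for all }i\big).$$
Taking $H_i=\lfloor2t_i+\zeta_i/\varepsilon\rfloor$ proves the theorem. ∎

## Appendix A. Parallel TASEP

Theorem 3 also yields the companion results [BFS, Theorems 1 and 3].

Particle $n\in\mathbb Z$ starts at $X_n(0)=-2n$. At each time step, every particle with an empty site on its right jumps there with probability $1-q$, independently. Take integers $n_1\le\dots\le n_m$ and $t_1\ge\dots\ge t_m\ge0$. With $\alpha=\sqrt q$, put
$$F_{i,x}(z)=z^{t_i-n_i}(1-\alpha z)^{n_i}(z-\alpha)^{-x-n_i},$$
$$\widehat K(i,x;j,y)=\operatorname*{Res}_{z=\alpha}\frac{F_{i,x}(z)}{z-\alpha}\Big[\frac1{F_{j,y}(1/z)}-\frac{\mathbf 1_{i<j}}{F_{j,y}(z)}\Big]. \tag{9}$$

**Theorem 6.**

(a) For integers $A_i$, we have $\mathbb P(X_{n_i}(t_i)\ge A_i\text{ for all }i)=\det(I-\widehat K)$ on $\{(i,x):x<A_i\}$.

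(b) Suppose that $t_i/T\to\gamma_0>0$ and
$$T^{-2/3}\big[n_j-n_i+\tfrac{1-\alpha}2(t_i-t_j)\big]\to y_j-y_i,\qquad y_1<\dots<y_m .$$
Put $\kappa=(\gamma_0\alpha(1-q))^{1/3}$. Then
$$\Big(\frac{X_{n_i}(t_i)+2n_i-(1-\alpha)t_i}{-T^{1/3}}\Big)_{i\le m}\Longrightarrow\big(\kappa\,\mathcal A_1(\alpha y_i/\kappa^2)\big)_{i\le m}.$$

To compare with [BFS], substitute $z=\alpha/(1+(1-q)w)$ in the first term of (9), and $z=(1+(1-q)w)/\alpha$ in the second. The result is the kernel of [BFS, Theorem 1] times the conjugation factor $\rho(j,y)/\rho(i,x)$, where $\rho(i,x)=(1-q)^x\alpha^{t_i-2n_i-x}$.

*Proof.* Particle $n$ can jump to site $A$ once it has reached $A-1$ and particle $n-1$ has reached $A+1$. The jump then takes $1+\omega$ steps. So for $A\ge-2n$ its arrival time at $A$ is $G(p)+|p|$, where $p=(n,A+n)$. Hence
$$X_{n_i}(t_i)\ge A_i\iff G(p_i)\le H_i,\qquad p_i=(u_i,v_i)=(n_i,A_i+n_i),\quad H_i=t_i-|p_i|. \tag{10}$$
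If $|p_i|\le0$, both sides of the equivalence hold trivially.

**(a)** The first term of (9) vanishes if $x+n_i+n_j<0$. The second vanishes if $x+n_i<y+n_j$. So a principal minor containing indices with $x+n_i<-n_m$ has a zero row: take such an index with $i$ maximal. The determinant is therefore a finite one, over
$$\mathcal J=\{(i,x):-n_m\le x+n_i<v_i\}.$$

Suppose $v_i\le v_{i+1}$. Then constraint $i$ in (10) follows from constraint $i+1$. Taylor expansion at $\alpha$ writes $F_{i,x}$ as a combination of the $F_{i+1,x'}$ with $x'+n_{i+1}\le x+n_i$. Terms with $(i+1,x')\notin\mathcal J$ contribute nothing to the columns in $\mathcal J$. So the row operation of Rule 3 deletes block $i$ from the determinant too. We may thus assume $v_1>\dots>v_m$. By Theorem 3, the probability is then $\det(I-K)$, with $K$ as in (6).

It remains to change basis. For $(j,y)\in\mathcal J$, define a vector supported on block $j$ by
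$$e_{j,y}(s)=\operatorname*{Res}_{z=\alpha}z^{s-H_j-1}(z-\alpha)^{y-A_j},\qquad s>H_j .$$
These vectors form a basis of a finite-dimensional space $V$. Its $j$th block consists of $\alpha^s$ times the polynomials in $s$ of degree less than $v_j+n_m$.

Since $f_{p_j,H_j}=F_{j,A_j}$, the binomial series gives $\sum_se_{j,y}(s)/f_{p_j,s}=1/F_{j,y}$ for $|z|>\alpha$. Therefore
$$(Ke_{j,y})(i,r)=\operatorname*{Res}_{z=\alpha}z^{r-H_i-1}F_{i,A_i}(z)\Big[\frac1{F_{j,y}(1/z)}-\frac{\mathbf 1_{i<j}}{F_{j,y}(z)}\Big].$$
Here the $\phi$ term has no pole at $0$, because $t_i-n_i\ge t_j-n_j$ for $i<j$. Expanding $F_{i,A_i}(z)[\cdots]$ in its Laurent series at $\alpha$ gives
$$Ke_{j,y}=\sum_{(i,x)\in\mathcal J}\widehat K(i,x;j,y)\,e_{i,x}.$$

So $V$ is invariant, and $K|_V$ has matrix $\widehat K$. View $K$ as a trace class operator on $\ell^2$ with the weights of Section 2, taking $\delta$ so small that this space contains $V$. Every column of $\psi$ lies in $V$. So modulo $V$ the operator $K$ agrees with $-\mathbf 1_{i<j}\phi$, which is nilpotent. Hence $\det(I-K)=\det(I-K|_V)=\det(I-\widehat K)$.

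**(b)** Let $\ell(w)=-\log(1-\alpha e^w)$ and $\ell_k=\ell^{(k)}(0)$, so that
$$\ell_1=\frac\alpha{1-\alpha},\qquad \ell_2=\frac\alpha{(1-\alpha)^2},\qquad \ell_3=\frac{\alpha(1+\alpha)}{(1-\alpha)^3}.$$
In (10) take $A_i=\lceil-2n_i+(1-\alpha)t_i-\kappa\zeta_iT^{1/3}\rceil$. Put $\varepsilon=(1-\alpha)/(\kappa T^{1/3})$ and $\tau_i=\alpha y_i/\kappa^2$. Substitution gives
$$\varepsilon(H_i-\ell_1|p_i|)\to\zeta_i,\qquad \tfrac12\ell_2\varepsilon^2\big[(u_j-v_j)-(u_i-v_i)\big]\to\tau_j-\tau_i,\qquad \ell_3\varepsilon^3|p_i|\to1 .$$
For $i<j$ we have $v_i-v_j=n_j-n_i+(1-\alpha)(t_i-t_j)+O(T^{1/3})$, which is positive for large $T$. So Theorem 3 applies. By (5), its kernel is (2) with $e^{az+b/z}$ replaced by $(1-\alpha z)^{-a}(1-\alpha/z)^{-b}$.

Repeat Section 5 with the conjugation factor $e^{-\ell_0(a+b)}$, with $\xi_n=\varepsilon(n-\ell_1(b-a))$, and with
$$\Phi(w)=a\ell(-\varepsilon w)+b\ell(\varepsilon w)-(a+b)\ell_0-(b-a)\ell_1\varepsilon w .$$
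By Taylor's formula, again $\Phi(w)\to\tau w^2+\sigma w^3/3$, with $\sigma=1$ for $\psi$ and $\sigma=0$ for $\phi$. Only the Gaussian bound needs a new check. We have
$$\partial_\theta\operatorname{Re}\Phi(\lambda+\mathrm i\theta)=-\varepsilon\sin(\varepsilon\theta)\,\big[aR(-\varepsilon\lambda)+bR(\varepsilon\lambda)\big],\qquad R(x)=\frac1{2(\cosh(x+\log\alpha)-\cos\varepsilon\theta)} .$$
Near $x=0$, both $R$ and $R'$ lie between positive constants, uniformly in $\theta$.

For $\phi$ we have $a,b\ge0$, so the bracket is at least $c\varepsilon^{-2}$ for $\lambda=\pm1$. For $\psi$, write the bracket as
$$(a+b)R(-\varepsilon\lambda)+b\,\big(R(\varepsilon\lambda)-R(-\varepsilon\lambda)\big).$$
This is at least $(c\lambda-C)\varepsilon^{-2}$, and we fix a large $\lambda\ge1$. In both cases, integrating in $\theta$ gives $\operatorname{Re}\Phi(\lambda+\mathrm i\theta)\le\Phi(\lambda)-c'\theta^2$ for $|\theta|\le\pi/\varepsilon$, with $c'>0$. The rest of Section 5 is unchanged. ∎

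## Appendix B. Two corrections to the printed statements

These remarks refer to the July 2007 arXiv text of [BFS].

**The horizontal scale.** Theorem 6 there has $\mathcal A_1(S_hu)$ with $S_h=S^2$. It should read $\mathcal A_1(u/S_h)$. The same inversion affects $\kappa_{\rm h}$ in their Theorem 3, whose proof uses the correct $\kappa_{\rm h}^{-1}$.

**The indicator.** The printed PNG kernel has the cutoff $|x_i-x_j|\le t_i+t_j$. Formula (2) has the one-sided cutoff $x_i-x_j<t_i+t_j$. They agree when all $|x_i-x_j|<t_i+t_j$, so the scaling limit is unaffected.

In general the two-sided cutoff cannot be right. Take $t_i=t$, $H_i=0$ and $(x_1,x_2,x_3)=(0,t,2t+\eta)$. The probability is continuous in $\eta$. The two-sided cutoff, however, switches off the $J$-Bessel term in block $(1,3)$ as soon as $\eta>0$.

At $\eta=0$, block $(3,1)$ vanishes. So any product in the Fredholm expansion that uses block $(1,3)$ also uses blocks $(3,2)$ and $(2,1)$. The $(r,s)$ entry of each $J$-Bessel term is $O(t^{r+s})$ as $t\to0$. The printed determinant therefore jumps at $\eta=0$ by
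$$B_2(0,4t)\,B_2(-3t,t)^2+O(t^7)=2t^6+O(t^7),$$
which is nonzero for small $t>0$.
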